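\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[equation]{Example}
\newtheorem{ntn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Dimension subgroups of one-relator groups and Chow forms of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one-relator groups need not have the dimension property. For every nonempty finite set of primes, we write down a torsion-free group with two generators and one relator whose dimension quotients have torsion at exactly those primes. The ranks of these quotients grow exponentially along an arithmetic progression. The same holds for Lie rings. The examples are obtained by applying the Zassenhaus $p$-th power identity to the Chow form of a quadric.
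\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Dimension subgroups and the number of relators}
Magnus proved \cite{Mag} that the lower central series $\gamma_n(G)$ of a free group $G$ agrees with its series of dimension subgroups,
\[
D_n(G):=G\cap(1+\Delta(G)^n),
\]
where $\Delta(G)\subset\ZZ[G]$ is the augmentation ideal. The inclusion $\gamma_n(G)\subseteq D_n(G)$ holds in every group, and $G$ has the \emph{dimension property} if it is an equality for all $n$. Rips \cite{Rips} found the first group without this property. Bartholdi and Mikhailov \cite{BM} showed that the quotients $D_n/\gamma_n$ can have torsion at any prime, and Tursunbaev \cite{Tur} recently determined which abelian groups occur for each $n$.

These results leave open how far from free a counterexample must be. The fewest relators in an example known to us is three, in a four-generator group of Mikhailov and Passi, who also showed that $D_4=\gamma_4$ for groups with two relators \cite[Chapter 2]{MP}. For one relator, Labute \cite{Lab} proved that the lower central quotients are torsion-free if the initial form of the relator is not a proper multiple in the free Lie ring. Since $D_n/\gamma_n$ is always a torsion group, such groups have the dimension property.

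To our knowledge, the question for arbitrary one-relator groups has remained undecided. We answer it in the negative, at every prime and with the least possible number of generators:

\begin{thm}\label{main}
For every integer $m\geq2$, there is a torsion-free group $G_m$ with two generators and one relator such that:
\begin{enumerate}
\item[(i)] For every prime $p\mid m$, there is an integer $n_0$ such that, for all $j\geq0$ and $n=n_0+pj$, the group $D_n(G_m)/\gamma_n(G_m)$ contains an elementary abelian $p$-group of rank at least $2^{j/2}$.
\item[(ii)] For all $n$, every element of $D_n(G_m)/\gamma_n(G_m)$ has order dividing a power of $m$.
\end{enumerate}
\end{thm}

In particular, the two series differ infinitely often. This cannot happen for finitely generated metabelian groups \cite{GHP}. The main content of the theorem is part (i); part (ii) is a localized form of Labute's result.

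\subsection{Formulas for the relators}\label{relsec}
Let $F$ be the free group on $x,y$. We write $[g,h]=g^{-1}h^{-1}gh$. Longer commutators are left-normed, and $[g,{}_jh]=[g,h,\ldots,h]$, with $j$ copies of $h$. For $w\geq5$, set
\[
e_w:=\bigl[[x,[x,{}_{w-4}y]],[x,y]\bigr]\in\gamma_w(F).
\]

\begin{ntn}\label{numbers}
The integer $m\geq 2$ is fixed throughout. Put
\[
t_0=0,\quad t_1=1,\quad t_2=2,\quad t_a=(4m+1)^{a-2}\ \ (3\leq a\leq m),
\]
\[
d=2(t_0+\cdots+t_m)-2,\quad B=d+1,\quad w_a=B+t_a,\quad W=w_m,\quad \alpha_a=m^{W-w_a}.
\]
Note that $B\geq5$, $W<2B$, $\alpha_m=1$, and $\alpha_0\alpha_2=\alpha_1^2$.
\end{ntn}

The group of the theorem is
\begin{equation}\label{rel}
G_m:=\langle x,y\mid r\rangle,\qquad r:=e_{w_0}^{\alpha_0}e_{w_1}^{\alpha_1}\cdots e_{w_m}^{\alpha_m},
\end{equation}
and we will take $n_0=p(W+1)+2mB+d$.

\begin{exam}\label{twoexam}
We have $G_2=\langle x,y\mid e_5^4e_6^2e_7\rangle$. With $f=e_5^2e_6$, the element
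\[
\bigl[[e_8,f,e_5],[e_8,f,e_6]\bigr]^2
\]
lies in $D_{40}(G_2)$ and not in $\gamma_{40}(G_2)$. See Remark \ref{tworem}.
\end{exam}

\subsection{Lie rings and PBW theorems}
For a Lie ring $L$, let $D_n(L)$ be the preimage in $L$ of the $n$-th power of the augmentation ideal of its enveloping algebra \cite{BP}. Let $E_w$ be the element of the free Lie ring on $X,Y$ given by the same brackets as $e_w$, and set
\[
L_m:=\Bigl\langle X,Y\Bigm|\sum_{a=0}^m\alpha_aE_{w_a}\Bigr\rangle.
\]

\begin{thm}\label{liemain}
Parts (i) and (ii) of Theorem \ref{main} hold for $D_n(L_m)/\gamma_n(L_m)$.
\end{thm}

The closest precedent for our argument is Cohn's counterexample to the Poincar\'e--Birkhoff--Witt (PBW) theorem \cite{Cohn}, which applies the identity of Zassenhaus \cite{Zas} to the free Lie algebra on a module with a single relation. Cohn's base ring carries additional relations, which are unavailable over $\ZZ$. We use instead a relation that appears in a tensor power of the module, namely a Chow form. It produces $p$-torsion in the $S_p$-coinvariants of a lattice of tensors. (For the general description of the failure of the PBW theorem through symmetric group coinvariants, see \cite[\S5]{Sch}.) The use of long commutators as generators of prescribed weight is familiar from \cite{MP,BM}, and the use of nonoverlapping words from the work of Shirshov and of Anick \cite{An}.

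\subsection{Outline of paper}
The proof has three steps:
\begin{enumerate}
\item We construct a homogeneous tensor which becomes a Lie element modulo one linear relation, but is not congruent to any Lie element of the same weight (\S\ref{chowsec}).
\item We control the initial forms of the ideal generated by $r-1$, modulo a prime dividing $m$ (\S\ref{initsec}).
\item We turn the tensor into elements of $D_n(G_m)$, and prove that they are independent modulo $\gamma_n(G_m)$ (\S\ref{proofsec}).
\end{enumerate}
The appendix treats the primes not dividing $m$.

\section{Lie elements from the Chow form of a quadric}\label{chowsec}
No groups appear in this section. From here through \S\ref{proofsec}, $p$ is a prime dividing $m$.

\subsection{Preliminaries and statement}
For a free module $A$ over $\ZZ$ or $\FF_p$, we regard the free Lie algebra $\Lie(A)=\bigoplus_i\Lie_i(A)$ as a submodule of the tensor algebra $T(A)$. It is a direct summand, as one sees from the Lyndon basis \cite[Chapter 5]{Reu}.

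Let $V$ be the free abelian group on $v_0,\ldots,v_m$. The \emph{weight} of a word $v_{a_1}\cdots v_{a_i}\in T(V)$ is $t_{a_1}+\cdots+t_{a_i}$. Put $k=2m/p$, and identify
\[
V^{\otimes2m}=(V\otimes V)^{\otimes m}=(V^{\otimes k})^{\otimes p}.
\]
The group $S_m$ acts by permuting the $m$ pairs, and its subgroup $S_p$ acts by permuting the $p$ blocks of length $k$. We will use the quotients
\[
M:=V\Big/\ZZ\sum_a\alpha_av_a,\qquad M':=V\Big/\ZZ\sum_av_a,\qquad \overline M:=M'\otimes\FF_p.
\]
Both $M$ and $M'$ are free on $v_0,\ldots,v_{m-1}$.

\begin{prop}\label{tensorprop}
There is an element $\xi\in V^{\otimes2m}$, homogeneous of weight $d$, with the following properties.
\begin{enumerate}
\item[(i)] There are $\zeta,\zeta'\in\Lie_p(V^{\otimes k})$ such that $\xi=\zeta$ in $M^{\otimes2m}$ and $\xi=\zeta'$ in $(M')^{\otimes2m}$.
\item[(ii)] There is $\chi\in\Lie_p(V^{\otimes k})$, homogeneous of weight $d$, such that $p\xi=\chi$ in $M^{\otimes2m}$.
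\item[(iii)] There is no $\eta\in\Lie_p(V^{\otimes k})\otimes\FF_p$, homogeneous of weight $d$, such that $\xi=\eta$ in $\overline M^{\otimes2m}$.
\end{enumerate}
\end{prop}

\subsection{The Chow form}
For $0\leq a\leq m$, let $i_1<\cdots<i_m$ list the indices other than $a$, and set
\[
c_a:=(-1)^a\sum_{\sigma\in S_m}\sgn(\sigma)\,v_{i_{\sigma(1)}}\cdots v_{i_{\sigma(m)}}\in V^{\otimes m}.
\]
Eliminating $v_m$ gives $c_a=\alpha_ac_m$ in $M^{\otimes m}$, and $c_a=c_m$ in $(M')^{\otimes m}$. Define a bilinear map $\star:V^{\otimes m}\times V^{\otimes m}\to V^{\otimes2m}$ by interleaving,
\[
(u_1\cdots u_m)\star(u_1'\cdots u_m')=(u_1u_1')\cdots(u_mu_m'),
\]
and put
\begin{equation}
Q:=c_1\star c_1-c_0\star c_2.
\end{equation}
This tensor is $S_m$-invariant. It is homogeneous of weight $d$, since $t_0+t_2=2t_1=2$. It vanishes in $(M')^{\otimes2m}$, and also in $M^{\otimes2m}$, since $\alpha_0\alpha_2=\alpha_1^2$.

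Let $K$ be an algebraic closure of $\FF_p$, and let $Z=(z_{ia})$, for $1\leq i\leq m$ and $0\leq a\leq m$, be a matrix of commuting variables. Define a linear map
\[
P:V^{\otimes2m}\otimes\FF_p\to K[Z],\qquad (v_{a_1}v_{b_1})\cdots(v_{a_m}v_{b_m})\mapsto\prod_i z_{ia_i}z_{ib_i}.
\]
Then $P(Q)=C_1^2-C_0C_2$, where $C_a$ is $(-1)^a$ times the minor of $Z$ omitting column $a$. This is the Chow form of the quadric $\lambda_1^2=\lambda_0\lambda_2$ in $\mathbb P^m$.

\begin{lemma}\label{chowlem}
Let $\kappa\in V^{\otimes2m}\otimes\FF_p$ be homogeneous of weight $d$, and suppose that it vanishes in $\overline M^{\otimes2m}$. Then $P(\kappa)$ is a scalar multiple of $P(Q)$.
\end{lemma}

\begin{proof}
Consider a word of length $2m$ and weight $d$, in which $v_a$ occurs $k_a$ times. Then
\[
(k_1+2k_2)+\sum_{a\geq3}k_a(4m+1)^{a-2}=4+\sum_{a\geq3}2(4m+1)^{a-2}.
\]
Both sides are expansions in base $4m+1$. Hence $k_a=2$ for $a\geq3$ and $k_1+2k_2=4$. Counting letters gives $k_0+k_1+k_2=4$, so $k_0=k_2$.

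It follows that, if $\lambda\in(K^\times)^{m+1}$ satisfies $\lambda_0\lambda_2=\lambda_1^2$, then scaling the columns of $Z$ by the $\lambda_a$ multiplies $P(\kappa)$ by the nonzero constant $\lambda_1^4\prod_{a\geq3}\lambda_a^2$. By hypothesis, $P(\kappa)$ vanishes on matrices all of whose rows sum to zero. Therefore it vanishes on every $Z$ with $Z\lambda=0$ for some such $\lambda$.

The open set $C_0\neq0$ is isomorphic to $\mathrm{GL}_m\times\mathbb A^m$, with coordinates given by the last $m$ columns and by the kernel vector $(1,\lambda_1,\ldots,\lambda_m)$, where $\lambda_a=C_a/C_0$. In these coordinates, $P(Q)=C_0^2(\lambda_1^2-\lambda_2)$, which generates a prime ideal. We have shown that $P(\kappa)$ vanishes on a dense subset of its zero locus. So $P(Q)$ divides $C_0^iP(\kappa)$ in $K[Z]$, for some $i$. The determinant $C_0$ is irreducible and does not divide $C_1^2$, so it is coprime to $P(Q)$. Thus $P(Q)$ divides $P(\kappa)$, and both are homogeneous of degree $2m$.
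\end{proof}

\subsection{Proof of Proposition \ref{tensorprop}}
In any word occurring in $Q$, the first letters of the $m$ pairs are distinct. Hence $S_p$ acts freely on these words, and choosing orbit representatives gives
\[
Q=\sum_{\sigma\in S_p}\sigma g
\]
for some $g\in V^{\otimes2m}$ of weight $d$.

Let $\ell\in\ZZ[S_p]$ be the operator
\[
y_1\cdots y_p\mapsto\sum_{\sigma(1)=1}[y_1,y_{\sigma(2)},\ldots,y_{\sigma(p)}].
\]
In characteristic $p$ one has $[u,{}_{p-1}y]=\sum_{i=0}^{p-1}y^iuy^{p-1-i}$. Linearizing in $y$ gives the multilinear form of the Zassenhaus identity:
\begin{equation}
\sum_{\sigma\in S_p}\sigma=\ell+p\beta\qquad\text{for some }\beta\in\ZZ[S_p].
\end{equation}
Set $\xi:=\beta g$ and $\chi:=-\ell g$, so that $p\xi=Q+\chi$. Since $Q$ vanishes in $M^{\otimes2m}$, this proves (ii). Since $\Lie_p(M^{\otimes k})$ is a direct summand of $M^{\otimes2m}$, it contains the image of $\xi$, which therefore lifts to some $\zeta\in\Lie_p(V^{\otimes k})$. The same argument applies to $M'$, proving (i).

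For (iii), consider the word
\[
b=(v_0v_0)(v_2v_2)(v_3v_3)\cdots(v_mv_m).
\]
Let $\Phi:V^{\otimes2m}\to\ZZ$ take a tensor to the sum of the coefficients of the $p!$ words $\sigma b$, $\sigma\in S_p$. Being $S_p$-invariant, $\Phi$ vanishes on $\Lie_p(V^{\otimes k})$. Each $\sigma b$ has coefficient $1$ in $c_1\star c_1$, and coefficient $0$ in $c_0\star c_2$, whose words all contain $v_1$. Thus
\[
\Phi(Q)=p!,\qquad \Phi(\xi)=(p-1)!.
\]
Moreover, $\Phi$ modulo $p$ factors through $P$, because $\sigma b$ is the only word with image $P(\sigma b)$. If $\eta$ were as in (iii), then Lemma \ref{chowlem}, applied to $\xi-\eta$, would give $\Phi(\xi-\eta)=0$ in $\FF_p$. But $\Phi(\xi-\eta)=(p-1)!\neq0$. \qed

\begin{rem}\label{tworem}
For $m=p=2$, we can take $g=-(v_0v_2)\star c_1-(v_1v_2)\star c_2$ and $\beta=(12)$. Put $u=2v_0+v_1$, so that $v_2=-2u$ in $M$. Then $g=2(uu)\star c_2$ in $M^{\otimes4}$, and we can take $\zeta=-2[uv_0,uv_1]$. The construction of \S\ref{constrsec}, with $j=0$, turns this into the inverse of the element in Example \ref{twoexam}.
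\end{rem}

\subsection{Blocks as Lie brackets}\label{elimsec}
To realize the blocks inside a free Lie ring, we adjoin a letter: let $\widehat V=V\oplus\ZZ v_*$. For a word $I=v_{a_1}\cdots v_{a_i}$, put $b_I=[v_*,v_{a_1},\ldots,v_{a_i}]$, and define
\[
\theta:T(V)^{\otimes p}\to T(\widehat V),\qquad I_1\otimes\cdots\otimes I_p\mapsto b_{I_1}\cdots b_{I_p}.
\]
This map is natural in $V$. By Lazard's elimination theorem \cite[Chapter II, \S2.9]{Bou}, the $b_I$ freely generate the ideal of $\Lie(\widehat V)$ generated by $v_*$. By the PBW theorem they also freely generate an associative subalgebra. Consequently:
\begin{equation}\label{elim}
\text{$\theta$ is injective, and $\theta(\Lie_p(T(V)))$ is the part of $\Lie(\widehat V)$ of degree $p$ in $v_*$.}
\end{equation}
The same holds with $V$ replaced by any free module over $\ZZ$ or $\FF_p$.

\section{Initial forms and nonoverlapping words}\label{initsec}

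\subsection{A basis of the free algebra}
\begin{ntn}
Embed $\ZZ[F]$ in $\cA=\ZZ\langle\!\langle X,Y\rangle\!\rangle$ by $x\mapsto1+X$, $y\mapsto1+Y$, and write $f_i$ for the degree $i$ component of $f\in\cA$. Let $\Delta=\Delta(F)$, let $R\subset F$ be the normal closure of $r$, and let $\fr\subset\ZZ[F]$ be the ideal generated by $r-1$. Thus $\ZZ[G_m]=\ZZ[F]/\fr$.
\end{ntn}

Magnus's theorem says that $h\in F$ lies in $\gamma_i(F)$ if and only if $h-1$ has no terms of degree less than $i$. In that case $h_i$ is a Lie element. For example, the degree $w$ component of $e_w$ is $E_w$.

Order the words in $X,Y$ by length, and then lexicographically with $X>Y$. The \emph{leading word} of a polynomial is the greatest word occurring in it. Expanding the brackets shows that $E_w$ has leading word
\[
\omega_w:=XXY^{w-4}XY,
\]
with coefficient $1$. Given a set $\Omega$ of integers $\geq5$, call a word \emph{$\Omega$-reduced} if it has no factor $\omega_w$ with $w\in\Omega$.

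\begin{lemma}\label{basislem}
Let $\mathbf k$ be a commutative ring. For each $w\in\Omega$, let $f^{(w)}\in\mathbf k\langle X,Y\rangle$ have leading word $\omega_w$, with invertible coefficient. Then the products
\begin{equation}\label{basis}
\mu_0f^{(i_1)}\mu_1\cdots f^{(i_l)}\mu_l,\qquad l\geq0,\quad i_1,\ldots,i_l\in\Omega,
\end{equation}
where the $\mu$'s are $\Omega$-reduced words, form a basis of $\mathbf k\langle X,Y\rangle$.
\end{lemma}

\begin{proof}
Each $\omega_w$ ends in $Y$ and contains $XX$ only at its beginning. So two overlapping occurrences of such words start at the same position, and comparing their first runs of $Y$'s shows that they coincide. Every word therefore has a unique factorization $\mu_0\omega_{i_1}\mu_1\cdots\omega_{i_l}\mu_l$ of the stated type. That is, every word is the leading word of exactly one product \eqref{basis}.
\end{proof}

\subsection{Initial forms modulo $p$}
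The initial form $\alpha_0E_B$ of $r-1$ vanishes modulo $p$. A $p$-adic rescaling lets us replace it by the inhomogeneous Lie element
\[
E:=E_{w_0}+\cdots+E_{w_m}\in U:=\FF_p\langle X,Y\rangle.
\]

\begin{lemma}\label{initlem}
Let $\rho$ be either $r-1$ or $\sum_a\alpha_aE_{w_a}$. Suppose that $f$ lies in the ideal of $\cA$ generated by $\rho$, and has no terms of degree less than $n$. Then the reduction of $f_n$ modulo $p$ lies in the ideal $(E)\subset U$.
\end{lemma}

\begin{proof}
Let $\cA_p$ be the $p$-adic completion of $\ZZ\langle X,Y\rangle$. Since $p\mid m$, the substitution $X\mapsto mX$, $Y\mapsto mY$ defines a ring homomorphism $\psi:\cA\to\cA_p$. We claim that
\begin{equation}\label{rescale}
\psi(\rho)=m^W\rho',\qquad\text{with }\rho'\in\cA_p,\quad\rho'\equiv E\pmod p.
\end{equation}
This is immediate for the second choice of $\rho$. For the first, write $\psi(e_w)=1+m^wu$, where $u\equiv E_w$ modulo $p$. For $\alpha\geq 1$ and $i\geq2$, we have
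\[
\binom{\alpha}{i}m^{wi}=\alpha m^w\binom{\alpha-1}{i-1}\frac{m^{w(i-1)}}{i}\in p\,\alpha m^w\ZZ_p,
\]
because the $p$-adic valuation of $i$ is less than $5(i-1)$. Hence $\psi(e_{w_a}^{\alpha_a})\in1+m^W(E_{w_a}+p\cA_p)$. Multiplying over $a$ gives \eqref{rescale}.

The leading word of $E$ is $\omega_W$. By Lemma \ref{basislem} with $\Omega=\{W\}$, the products $\mu_0\rho'\mu_1\cdots\rho'\mu_l$ reduce to a basis of $\cA_p/p\cA_p=U$. As $\cA_p$ is complete and torsion-free, each of its elements has a unique expansion in these products, with coefficients in $\ZZ_p$ tending to zero. Let $J$ consist of the elements whose expansions involve only products with $l\geq1$. Then $\cA_p/J$ is torsion-free, and $J$ reduces into $(E)$.

If $u,u'$ are two of these products, then $u\rho'u'$ is another, with $l\geq1$. So $J$ contains the ideal generated by $\rho'$, and hence contains $\psi(f)$. Now $\psi(f)=m^nf'$, where $f'\in\cA_p$ and $f'\equiv f_n$ modulo $p$. It follows that $f'\in J$, which proves the lemma.
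\end{proof}

\subsection{A retraction}
Let $\Omega=\{w_0,\ldots,w_m,W+1\}$. Let $\mathfrak f\subset U$ be the free Lie algebra on $X,Y$ over $\FF_p$, and let $\fe$ be its ideal generated by the $E_w$, $w\in\Omega$. We denote the adjoint action of $U$ on $\mathfrak f$ by a dot, so that $(XY)\cdot f=[X,[Y,f]]$.

\begin{lemma}\label{retrlem}
For each $\Omega$-reduced word $\nu$, there is a Lie homomorphism $\pi_\nu:\fe\to\Lie(\widehat V\otimes\FF_p)$ such that:
\begin{enumerate}
\item[(i)] $\pi_\nu(E_{w_a})=v_a$ and $\pi_\nu(\nu\cdot E_{W+1})=v_*$, while $\pi_\nu(\mu\cdot E_{W+1})=0$ for all other $\Omega$-reduced words $\mu$;
\item[(ii)] $\pi_\nu$ preserves degrees, if $v_a$ is given degree $w_a$ and $v_*$ degree $W+1+|\nu|$;
\item[(iii)] $\pi_\nu$ maps the ideal of $\mathfrak f$ generated by $E$ into the ideal generated by $\sum_av_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the basis \eqref{basis} with $f^{(w)}=E_w$. Let $I=U\fe=\fe U$, and let $U_+$ be the augmentation ideal of $U$. The space $IU_+$ is spanned by products $uE_wu'$, where $u,u'$ are basis elements and $u'\neq1$. These products are basis elements with $l\geq2$, or with $l=1$ and $\mu_1\neq1$. So the elements $\mu E_w$, for $\mu$ reduced and $w\in\Omega$, are linearly independent modulo $IU_+$. Since $\mu\cdot E_w\equiv\mu E_w$ modulo $IU_+$, and $[\fe,\fe]\subseteq IU_+$, the elements $\mu\cdot E_w$ are linearly independent modulo $[\fe,\fe]$.

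By the Shirshov--Witt theorem \cite[Chapter 2]{Reu}, a graded subalgebra of a free Lie algebra over a field is freely generated by any homogeneous lift of a basis of its abelianization. Thus the $\mu\cdot E_w$ belong to a homogeneous free generating set of $\fe$. Send $E_{w_a}$ to $v_a$, send $\nu\cdot E_{W+1}$ to $v_*$, and send all other free generators to zero. This gives (i) and (ii).

The reduced words span $U$ modulo $\fe U$. By induction on degree, they generate $U$ as a left module over the enveloping algebra of $\fe$. Hence the ideal $U\cdot E$ of $\mathfrak f$ is generated, as an ideal of $\fe$, by the elements $\mu\cdot E=\sum_a\mu\cdot E_{w_a}$ with $\mu$ reduced. Each of these maps to $\sum_av_a$ or to zero, proving (iii).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{liemain}}\label{proofsec}
Fix $j\geq0$, and put
\[
w=W+1+j,\qquad N=pw+2mB,\qquad n=N+d=n_0+pj.
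\]
Note that $N+B=n+1$. Let $\mathcal S$ be the set of words of length $j$ in $X,Y$ with no factor $XX$. These words are $\Omega$-reduced. There are at least $2^{j/2}$ of them, since $\mathcal S$ contains all words with $Y$ in every even position. For $\mu\in\mathcal S$, let $s_\mu\in\gamma_w(F)$ be the group commutator in $x$, $y$ and $e_{W+1}$ with the same brackets as $\mu\cdot E_{W+1}$. Its degree $w$ component is $\mu\cdot E_{W+1}$.

Fix $\xi,\zeta,\zeta',\chi$ as in Proposition \ref{tensorprop}. Define ring homomorphisms
\begin{align*}
\varepsilon_\mu&:T(\widehat V)\to\ZZ[F],& v_a&\mapsto e_{w_a}-1,& v_*&\mapsto s_\mu-1,\\
\ev_\mu&:T(\widehat V)\to\ZZ\langle X,Y\rangle,& v_a&\mapsto E_{w_a},& v_*&\mapsto\mu\cdot E_{W+1}.
\end{align*}
Since $\xi$ has length $2m$ and weight $d$, the element $\varepsilon_\mu\theta(\xi)$ lies in $\Delta^n$. Its degree $n$ component is $\ev_\mu\theta(\xi)$.

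\subsection{Elements of the dimension subgroup}\label{constrsec}
\begin{lemma}\label{zlem}
For each $\mu\in\mathcal S$, there is $z_\mu\in\gamma_N(F)$ such that $z_\mu^p\in\gamma_n(F)R$ and
\begin{equation}\label{zeq}
z_\mu-1\equiv\varepsilon_\mu\theta(\xi)\pmod{\fr+\Delta^{n+1}}.
\end{equation}
In particular, the image of $z_\mu$ lies in $D_n(G_m)$.
\end{lemma}

\begin{proof}
Consider the graded ring without unit $\mathcal D=\bigoplus_{i\geq B}\Delta^i/\Delta^{i+B}$. By Magnus's theorem, $h\mapsto h-1$ embeds
\[
\Lambda:=\bigoplus_{i\geq B}\gamma_i(F)/\gamma_{i+B}(F)
\]
additively in $\mathcal D$. The identity $[h,h']-1=h^{-1}h'^{-1}(hh'-h'h)$ shows that $\Lambda$ is a Lie subring, with bracket induced by the group commutator. The images of the subgroups $R\cap\gamma_i(F)$ form an ideal $\Lambda_R\subseteq\Lambda$.

Place every $v_a$ in degree $B$, and $v_*$ in degree $w$. Then $\varepsilon_\mu$ induces a graded homomorphism from the augmentation ideal of $T(\widehat V)$ to $\mathcal D$. It maps $\Lie(\widehat V)$ into $\Lambda$, and it maps $\sum_a\alpha_av_a$ to the class of $r-1$ in degree $B$.

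Choose $z_\mu\in\gamma_N(F)$ representing the image of the Lie element $\theta(\zeta)$. By Proposition \ref{tensorprop}.(i), $\theta(\zeta-\xi)$ lies in the associative ideal generated by $\sum_a\alpha_av_a$. As $N+B=n+1$, this gives \eqref{zeq}.

Next, $\theta(p\zeta-\chi)$ vanishes in $\Lie(M\oplus\ZZ v_*)$. So it lies in the Lie ideal generated by $\sum_a\alpha_av_a$, and its image belongs to $\Lambda_R$. Since $\chi$ has weight $d$, the image of $\theta(\chi)$ is represented by a product of commutators in $s_\mu$ and the $e_{w_a}$, each of which lies in $\gamma_n(F)$. Hence $z_\mu^p\in\gamma_n(F)R$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.(i)}\label{indsec}
Since $2N\geq n$, the $z_\mu$ commute modulo $\gamma_n(F)$. By Lemma \ref{zlem}, they generate an elementary abelian $p$-subgroup of $D_n(G_m)/\gamma_n(G_m)$. We show that they form a basis of it.

Suppose instead that $\prod_\mu z_\mu^{k_\mu}\in hR$, where $h\in\gamma_n(F)$, and that $p\nmid k_\nu$ for some $\nu\in\mathcal S$. By \eqref{zeq},
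\[
h-1-\sum_\mu k_\mu\,\varepsilon_\mu\theta(\xi)\in\fr+\Delta^{n+1}.
\]
So $\fr$ contains an element of $\Delta^n$ whose degree $n$ component is $h_n-\sum_\mu k_\mu\ev_\mu\theta(\xi)$. From now on we work modulo $p$. Lemma \ref{initlem} gives
\begin{equation}\label{keyeq}
h_n-\sum_\mu k_\mu\ev_\mu\theta(\xi)\in(E).
\end{equation}

Since $\xi=\zeta'$ in $(M')^{\otimes2m}$ and $\ev_\mu(\sum_av_a)=E$, we may replace $\xi$ by $\zeta'$ in \eqref{keyeq}. The resulting element belongs to $\mathfrak f$. By the PBW theorem over $\FF_p$, the intersection $\mathfrak f\cap(E)$ is the Lie ideal generated by $E$. This ideal is contained in $\fe$, and so are the elements $\ev_\mu\theta(\zeta')$. Hence $h_n\in\fe$, and we can apply Lemma \ref{retrlem}. It gives
\begin{equation}\label{lasteq}
\pi_\nu(h_n)=k_\nu\theta(\zeta')=k_\nu\theta(\xi)\qquad\text{in }T(\overline M\oplus\FF_pv_*).
\end{equation}

Take the component of the Lie element $\pi_\nu(h_n)$ having degree $p$ in $v_*$ and degree $2m$ in the other letters. By \eqref{elim}, it equals $\theta(\eta_1)$ for some $\eta_1\in\Lie_p(T(V))\otimes\FF_p$. By Lemma \ref{retrlem}.(ii), $\eta_1$ is homogeneous of weight $n-pw-2mB=d$. Equation \eqref{lasteq} and the injectivity of $\theta$ for $\overline M$ show that $\eta_1=k_\nu\xi$ in $T(\overline M)^{\otimes p}$.

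Finally, project each of the $p$ factors $T(V)$ onto $V^{\otimes k}$, and divide by $k_\nu$. This takes $\eta_1$ to an element $\eta\in\Lie_p(V^{\otimes k})\otimes\FF_p$ of weight $d$ such that $\eta=\xi$ in $\overline M^{\otimes2m}$, contradicting Proposition \ref{tensorprop}.(iii). \qed

\subsection{Torsion-freeness}
A one-relator group is torsion-free unless its relator is a proper power \cite{KMS}. Suppose that $r=s^q$, with $q$ prime. The initial form of $r-1$ is then $q$ times that of $s-1$, so $s\in\gamma_B(F)$. Modulo $q$, the series $r-1\equiv(s-1)^q$ therefore has no terms of degree less than $2B$.

If $q\nmid m$, this contradicts the presence of the term $\alpha_0E_B$. If $q\mid m$, then every factor of \eqref{rel} except the last is a $q$-th power of an element of $\gamma_B(F)$. So, modulo $q$, the series $r-1$ and $e_W-1$ agree in degrees less than $2B$. Since $W<2B$, this is again a contradiction. Thus $G_m$ is torsion-free.

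\subsection{Proof of Theorem \ref{liemain}.(i)}
Let $\rho=\sum_a\alpha_aE_{w_a}$, so that the enveloping algebra of $L_m$ is $\ZZ\langle X,Y\rangle/(\rho)$. Set $z_\mu=\ev_\mu\theta(\zeta)$. This Lie element is congruent modulo $(\rho)$ to $\ev_\mu\theta(\xi)$, which is homogeneous of degree $n$. Hence $z_\mu\in D_n(L_m)$. As in Lemma \ref{zlem}, we have $pz_\mu=\ev_\mu\theta(\chi)$ in $L_m$, and this lies in $\gamma_n(L_m)$.

Suppose that $\sum_\mu k_\mu z_\mu=h$ in $L_m$, for a Lie polynomial $h$ with no terms of degree less than $n$. Then $h-\sum_\mu k_\mu\ev_\mu\theta(\xi)\in(\rho)$, and Lemma \ref{initlem} gives \eqref{keyeq}. The rest of \S\ref{indsec} shows that $p$ divides every $k_\mu$. \qed

\appendix
\section{Primes not dividing $m$}
We prove part (ii) of both theorems. The argument follows the pattern of \cite{Lab,An}, and is included for completeness.

Let $\mathbf k=\ZZ[1/m]$. The initial form of $r-1$ is $\alpha_0E_B$, and $\alpha_0$ is invertible in $\mathbf k$. By Lemma \ref{basislem} with $\Omega=\{B\}$, the initial forms of the products $\mu_0(r-1)\mu_1\cdots(r-1)\mu_l$ are a homogeneous basis of $\mathbf k\langle X,Y\rangle$. So every power series over $\mathbf k$ has a unique expansion in these products. As in Lemma \ref{initlem}, the expansion of an element of $\fr$ involves only products with $l\geq1$. Its initial form therefore lies in the ideal $(E_B)$.

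Suppose that $h\in\gamma_i(F)$ maps into $D_n(G_m)$, where $i<n$. Then $h-1\in\fr+\Delta^n$, so $h_i\in(E_B)$. Every Lie algebra over a principal ideal domain embeds in its enveloping algebra \cite{Laz}, so $h_i$ lies in the Lie ideal generated by $E_B$ over $\mathbf k$. Clearing denominators, some $m^eh_i$ is an integer combination of brackets of $\alpha_0E_B$ with letters. Such a combination is the degree $i$ component of an element of $R\cap\gamma_i(F)$. Hence $h^{m^e}\in\gamma_{i+1}(F)R$. Repeating this for $i=1,\ldots,n-1$ proves Theorem \ref{main}.(ii). The same argument, written additively and with $\sum_a\alpha_aE_{w_a}$ in place of $r-1$, proves Theorem \ref{liemain}.(ii).

All the classes constructed in this paper have prime order, whereas dimension quotients of arbitrary groups contain elements of every finite order \cite{BM,Tur}. We do not know whether a dimension quotient of a one-relator group can contain an element of order $p^2$.

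\end{document}
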